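\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\numberwithin{equation}{section}

\title{On random convex Hamilton--Jacobi equations with arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove algebraic error estimates for the homogenization of convex, possibly degenerate viscous Hamilton--Jacobi equations with finite range of dependence in dimension $d\geq2$, without assuming that the Hamiltonian is minimized at a fixed momentum. This answers a question of Armstrong--Cardaliaguet. The estimates extend across the flat spot, where we find a necessary and sufficient condition for a two-sided algebraic rate. Following an idea of Cooperman, the proof uses independence to turn an almost sure constraint on the environment into a deterministic bound which excludes traps.
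\end{abstract}
\maketitle

\section{Introduction}
We study, for small $\eps>0$, the solution of the Hamilton--Jacobi equation
\begin{equation}\label{eq:eps}
\begin{cases}
\partial_tu^\eps-\eps\tr\left(A(\eps^{-1}x)D^2u^\eps\right)+H(Du^\eps,\eps^{-1}x)=0&\text{in }\R_{>0}\times\R^d\\
u^\eps(0,\cdot)=g&\text{in }\R^d.
\end{cases}
\end{equation}
Here $d\geq2$, the function $g$ is Lipschitz, the matrix $A\geq0$ may degenerate or vanish, $H$ is convex and superlinear in the momentum, and the pair $(A,H)$ is random. The basic example is $A=I$ and $H(p,x)=|p|^2+b(x)\cdot p$, which governs the quenched large deviations of a diffusion in a random drift. It is known~\cite{KRV,LS,AT2} that $u^\eps$ converges almost surely to the solution of a deterministic equation
\begin{equation}\label{eq:macro}
\partial_t\ol u+\ol H(D\ol u)=0,\qquad \ol u(0,\cdot)=g,
\end{equation}
where $\ol H$ is convex and coercive.

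The error estimates of Armstrong--Cardaliaguet--Souganidis~\cite{ACS} and Armstrong--Cardaliaguet~\cite{AC} for this limit require the structural condition
\begin{equation}\label{eq:structure}
H(p,x)\geq H(0,x)\qquad\text{and}\qquad\sup_xH(0,x)=0.
\end{equation}
Under~\eqref{eq:structure}, every path in the associated control problem has nonnegative cost, so one can reveal the environment in order of increasing cost. A drift destroys this property. A path might collect a large reward before it begins to pay, and so be trapped into a long detour. Armstrong--Cardaliaguet~\cite[Section~1.2]{AC} ask whether there is a quantitative theory without~\eqref{eq:structure}, and single out the example above.

We give such a theory. Its starting point is the treatment of the G equation by Cooperman~\cite[Section~2.2]{Coop}, who observed that finite range of dependence improves an almost sure bound on the divergence of a vector field to a deterministic bound, of boundary order, on its flux out of a set. This is what excludes traps there. Our almost sure constraint is that no closed loop has negative cost. Independence lets us assemble loops from arbitrary pieces of the environment, and we deduce a deterministic lower bound on the cost of every path.

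Write $\mu_*:=\min\ol H$. The \emph{flat spot} is the set $\{\ol H=\mu_*\}$. For a bounded open set $U$, let
\[
\lambda(U):=\inf\left\{\mu\;\middle|\;-\tr(AD^2w)+H(Dw,\cdot)\leq\mu\text{ in $U$ for some Lipschitz $w$}\right\},
\]
and define the \emph{deficit} $\cD_R(x):=\min\{1,\mu_*-\lambda(B_R(x))\}$, which is nonnegative almost surely. For example, if $A=I$ and $H=|p|^2-V(x)$, then $-\lambda(B_R)$ is the principal Dirichlet eigenvalue of $-\Delta+V$. Our main result holds under the standard hypotheses listed in Section~\ref{sec:conv}.

\begin{mainthm}\label{thm:main}
Let $d\geq2$ and $L\geq1$, and suppose that $(A,H)$ has unit range of dependence and is $\Z^d$-translation invariant. There are a constant $C=C(d,q,\Lambda,L)$ and a random variable $T_0\geq4$, with
\[
\E[\exp(C^{-1}\log^2T_0)]\leq C,
\]
such that the following hold for every $L$-Lipschitz $g$, all $T\geq\eps T_0$ and all $t,|x|\leq T$.
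\begin{enumerate}
\item[(a)] With $\mathcal E:=CT^{6/7}\eps^{1/7}\log(\eps^{-1}T)$, we have
\[
\Big|\min_{0\leq s\leq t}\big(u^\eps(s,x)-\mu_*(t-s)\big)-\ol u(t,x)\Big|\leq\mathcal E.
\]
\item[(b)] For every $R\geq1$,
\[
-\mathcal E\leq u^\eps(t,x)-\ol u(t,x)\leq\mathcal E+C\left(\eps R+T\cD_R(\eps^{-1}x)\right).
\]
\item[(c)] If $0<\delta\leq1$ and $\ol u(t,x)\leq\ol u(s,x)-(\mu_*+\delta)(t-s)$ for all $s\in[0,t]$, then
\[
|u^\eps(t,x)-\ol u(t,x)|\leq C\delta^{-7/2}(T\eps)^{1/2}\log^{5/2}(\eps^{-1}T).
\]
\end{enumerate}
\end{mainthm}

The deficit cannot be removed from (b). In fact it decides whether there is an algebraic rate.

\begin{mainthm}\label{thm:flat}
In the setting of Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item[(i)] For each Lipschitz $g$ and each $T>0$, there is $\alpha>0$ such that $\sup_{t,|x|\leq T}|u^\eps-\ol u|=O(\eps^\alpha)$ almost surely.
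\item[(ii)] There is $\kappa>0$ such that $\P[\cD_R(0)\leq R^{-\kappa}]\geq\frac12$ for all large $R$.
\end{enumerate}
\end{mainthm}

\subsection{How quantitative is Theorem~\ref{thm:main}?}
The constants depend on the law of the environment only through the structural parameters $d,q,\Lambda$. So the lower bound in (b) is a universal algebraic rate, with no condition on the drift or on the location of $D\ol u$. Since $\ol u+\mu_*t$ is nonincreasing in time, part (a) says that the only obstruction to a two-sided rate is the failure of $u^\eps+\mu_*t$ to be nonincreasing. This obstruction is real: even under~\eqref{eq:structure}, convergence on the flat spot can be arbitrarily slow~\cite{ACS}. We do not expect the exponent $\frac17$ to be optimal, and we have not optimized the tail of $T_0$.

The hypothesis of (c) holds for some $\delta>0$ at each point where $\ol u$ is differentiable and $D\ol u$ lies outside the flat spot. There the exponent $\frac12$ is optimal in our class of equations, for the same reason as in the periodic case~\cite{QSTY}. If $A=I$, $H(p)=\max_ip_i^2$ and $g(x)=2x_1+|x_2|$, then $u^\eps-2x_1+4t$ solves a heat equation, and $u^\eps(t,0)-\ol u(t,0)=2(\eps t/\pi)^{1/2}$. We make no claim of optimality when $A=0$.

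We do not treat $d=1$, where our main step, Theorem~\ref{thm:gauge}, is false. A counterexample is $A=0$ and $H=|p-b(x)|^2$, where $b$ takes each of the values $\pm1$ on arbitrarily long intervals.

\subsection{Prior work}
We discuss only quantitative results in random media. For first-order equations satisfying~\eqref{eq:structure}, Armstrong--Cardaliaguet--Souganidis~\cite{ACS} bounded $u^\eps-\ol u$ from below with exponent $\frac15$. They bounded it from above, with exponent at most $\frac18$, when the law of $H(0,0)$ has polynomial mass near its supremum, and showed that this is necessary for an algebraic rate. In their setting $\lambda(U)=\sup_UH(0,\cdot)$, so Theorem~\ref{thm:flat} extends their criterion. They allow level-set convex Hamiltonians, which we do not, and their exponent $\frac15$ is better than our $\frac17$.

For viscous equations, Sznitman~\cite{Sznitman} treated the metric problem for Poissonian potentials. Armstrong--Cardaliaguet~\cite{AC} treated general coefficients satisfying~\eqref{eq:structure}. For~\eqref{eq:eps} they obtained the exponent $(17+12q)^{-1}$, assuming also that $H\geq\Lambda^{-1}|p|^q$. Corollary~\ref{cor:positive} improves this to $\frac17$. Rates for nonconvex equations are known under other structural conditions, such as positive homogeneity~\cite{AC2} or directed dynamics~\cite{DSZ}.

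The closest precedent we know for Theorem~\ref{thm:gauge} is due to Varadhan~\cite{Varadhan}, who expressed the value at zero of the rate function of a random walk in an i.i.d.\ environment through the support of the law. Our proof also borrows the bridge decomposition of Hammersley--Welsh~\cite{HW}. After that theorem, we follow the plan of~\cite{Coop}. The martingale argument goes back to~\cite{Kesten,Zhang,ACS}, and the localization in sublevel sets to~\cite{AC}. The use of the Hobby--Rice theorem to bound the bias is from~\cite{Coop}, building on Alexander~\cite{Alex90}; see also Burago~\cite{Burago}. The convex hull argument in Section~\ref{sec:homog} is in the spirit of Alexander~\cite{Alex97}.

\subsection{Definitions, assumptions, and conventions}\label{sec:conv}
Fix $q>1$ and $\Lambda\geq1$. Let $\Omega$ be the set of pairs $\omega=(\sigma,H)$, with $\sigma\colon\R^d\to\R^{d\times d}$ and $H\colon\R^d\times\R^d\to\R$, such that $H(\cdot,x)$ is convex and
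\begin{gather*}
|\sigma(x)|\leq\Lambda,\qquad|\sigma(x)-\sigma(y)|\leq\Lambda|x-y|,\\
\Lambda^{-1}|p|^q-\Lambda\leq H(p,x)\leq\Lambda(|p|^q+1),\qquad|H(p,x)-H(p,y)|\leq\Lambda(|p|^q+1)|x-y|.
\end{gather*}
We use the Frobenius norm and set $A:=\sigma\sigma^T$, so that $\tr A\leq\Lambda^2$. By convexity, $H$ is locally Lipschitz in $p$, uniformly over $\Omega$. With the topology of locally uniform convergence, $\Omega$ is compact.

Let $\cG(E)$ be the $\sigma$-algebra generated by the coefficients at points of $E$. We assume that $\P$ is invariant under $\Z^d$-translations, and that $\cG(E)$ and $\cG(E')$ are independent when $\dist(E,E')\geq1$. We work on the support $\Omega_0$ of $\P$. The letter $C$ denotes constants which depend only on $d,q,\Lambda,L$ and may change between occurrences.

Write $F[w]:=-\tr(AD^2w)+H(Dw,\cdot)$. A Lipschitz function $w$ of $x$ is a \emph{$\mu$-subsolution} if $F[w]\leq\mu$ in the viscosity sense. For a function of $(t,x)$, we require $\partial_tw+F[w]\leq\mu$ instead. Our random variables are built, by countably many operations, from extrema over compact classes of subsolutions in an open set $U$. By stability, such an extremum is a semicontinuous function of the coefficients on $\ol U$, and so is $\cG(U)$-measurable.

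We use two known results about~\eqref{eq:eps}. Write $u$ for the solution with $\eps=1$.
\begin{enumerate}
\item[(K1)] The comparison principle holds for Lipschitz sub- and supersolutions. If $Dg$ and $D^2g$ are bounded, then $u$ is Lipschitz on $[0,\infty)\times\R^d$, with a constant depending only on those bounds and on $d,q,\Lambda$. See~\cite{AT1,Davini}.
\item[(K2)] For each Lipschitz $g$, almost surely $u^\eps\to\ol u$ locally uniformly. The function $\ol H$ is deterministic and convex, and obeys the same growth bounds as $H$. See~\cite{KRV,LS,AT2}. These references assume an ergodic law invariant under all translations, which ours becomes after a uniform random shift.
\end{enumerate}
Mollifying an $L$-Lipschitz $g$ at unit scale changes $u$ and $\ol u$ by at most $L$. So, when $\eps=1$ and a bounded error is allowed, we may assume that $u$ is $C$-Lipschitz.

\section{Local cost estimates}
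The goal of this section is a deterministic lower bound on the cost of crossing a slab.

\subsection{Subsolutions}
We begin with some standard operations.

\begin{lem}\label{lem:basic}
The following hold in any open set. The first three also apply to functions of $(t,x)$.
\begin{enumerate}
\item[(i)] Finite-valued suprema and locally uniform limits of equi-Lipschitz $\mu$-subsolutions are $\mu$-subsolutions. In the case of limits, $\mu$ and the coefficients may converge as well.
\item[(ii)] If $w_i$ is a $\mu_i$-subsolution and $\alpha\in[0,1]$, then $\alpha w_1+(1-\alpha)w_2$ is an $(\alpha\mu_1+(1-\alpha)\mu_2)$-subsolution.
\item[(iii)] If $w_0$ is a $\mu$-subsolution, and a Lipschitz function $w\geq w_0$ is a $\mu$-subsolution in $\{w>w_0\}$, then $w$ is a $\mu$-subsolution.
\item[(iv)] Let $w$ be a $C$-Lipschitz $\mu$-subsolution. If $v$ is $a$-Lipschitz with $a\leq C$, and $v+b|x|^2$ is convex with $b\geq0$, then $w+v$ is a $(\mu+C(a+b))$-subsolution.
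\item[(v)] Let $W$ be a $\mu$-subsolution in $(s,t)\times U$, with $W(t,\cdot)\geq W(s,\cdot)$ in $U$. Then $\max_{s\leq\tau\leq t}W(\tau,\cdot)$ is a $\mu$-subsolution in $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is stability. Part (ii) is the usual consequence of the theorem on sums, the convexity of $H$ and the Lipschitz bound on $\sigma$; see~\cite{CIL,AT1}. For (iii), a test function which touches $w$ from above at a point where $w=w_0$ also touches $w_0$. For (iv), replace $v$ by a paraboloid touching it from below at the point in question. In (v), the maximum is always attained at a time in $(s,t]$. A test function touching the maximum from above therefore touches $W$, as a function constant in time, and the subsolution inequality remains valid at the final time.
\end{proof}

When $A\neq0$, a minimum of subsolutions need not be a subsolution. The next lemma shows that the soft minimum is a good substitute.

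\begin{lem}\label{lem:softmin}
Let $\{w_i\}$ be a measurable family of $C$-Lipschitz $\mu$-subsolutions, let $\pi$ be a measure on the index set, and let $\beta>0$. If
\[
w:=-\beta^{-1}\log\int e^{-\beta w_i}\;\mathrm d\pi(i)
\]
is finite, then it is a $(\mu+C\beta)$-subsolution.
\end{lem}
\begin{proof}
Fix a point $z_0$ in space or in space-time, and let $\pi_0$ be the probability measure proportional to $e^{-\beta w_i(z_0)}\pi$. Since $|w_i(z)-w_i(z_0)|\leq C|z-z_0|$, Hoeffding's lemma gives
\[
w(z)-w(z_0)\geq\int(w_i(z)-w_i(z_0))\;\mathrm d\pi_0(i)-C\beta|z-z_0|^2.
\]
The integral is a $\mu$-subsolution by Lemma~\ref{lem:basic}(i) and (ii). If $\varphi$ touches $w$ from above at $z_0$, then $\varphi-w(z_0)+C\beta|z-z_0|^2$ touches the integral from above. The quadratic term leaves the first derivatives at $z_0$ unchanged, and changes the trace term by at most $C\beta$.
\end{proof}

Note that $w$ inherits any Lipschitz bound common to the $w_i$. Next, we record two properties of the support.

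\begin{lem}\label{lem:support}
There is $K_0\leq C$ such that every $\omega\in\Omega_0$ admits a $K_0$-Lipschitz $\mu_*$-subsolution in $\R^d$. Moreover, if $N_1,\dots,N_k$ are compact sets at mutual distance at least $1$ and $\omega_1,\dots,\omega_k\in\Omega_0$, then some $\omega\in\Omega_0$ agrees with $\omega_i$ on $N_i$ for each $i$.
\end{lem}
\begin{proof}
Let $p$ minimize $\ol H$, so that $|p|\leq C$, and let $u$ have initial data $p\cdot x$. By (K1), it is $K_0$-Lipschitz for some $K_0\leq C$. Given $\mu>\mu_*$ and $R>0$, (K2) shows that almost surely $u(t,\cdot)+\mu t\geq u(0,\cdot)$ in $B_R$ for large $t$. Lemma~\ref{lem:basic}(v) then gives a $K_0$-Lipschitz $\mu$-subsolution in $B_R$. Subtract its value at $0$, and send $R\to\infty$ and $\mu\to\mu_*$. This proves the first claim almost surely. The set of environments where it holds is closed, and hence contains $\Omega_0$.

For the second claim, consider the event that the coefficients are within $1/n$ of those of $\omega_i$ on $N_i$, for momenta $|p|\leq n$. These $k$ events are independent and have positive probability, so their intersection meets $\Omega_0$. Let $n\to\infty$ and use compactness.
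\end{proof}

\subsection{Bridges}
For a bounded open set $Q$ and $x,y\in\R^d$, define the \emph{local cost}
\[
\rho^Q(x,y):=\sup\{w(x)-w(y)\mid w\text{ is $K_0$-Lipschitz on $\R^d$ and a $\mu_*$-subsolution in }Q\}.
\]
It satisfies $|\rho^Q(x,y)|\leq K_0|x-y|$ and the triangle inequality, and it decreases as $Q$ grows. The function $\rho^Q(\cdot,y)$ is $K_0$-Lipschitz and is a $\mu_*$-subsolution in $Q$.

A \emph{bridge} consists of an environment $\omega\in\Omega_0$, points $x,y\in\Z^d$, an integer $r\geq1$, and a bounded open set
\[
Q\subseteq\{z\in\R^d\mid\min(x_1,y_1)-r\leq z_1\leq\max(x_1,y_1)+r\}.
\]
Copies of a bridge can be placed end to end without overlapping. This leads to the following bound, which is the only place where we use $d\geq2$.

\begin{prop}\label{prop:bridge}
There is a deterministic $p_0\in\R^d$, with $|p_0|\leq K_0$, such that every bridge satisfies
\[
\rho^Q(x,y)\geq p_0\cdot(x-y)-8K_0r.
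\]
\end{prop}
\begin{proof}
\textit{Step 1.} Given a bridge, let $e=e_1$ if $x_1\geq y_1$, and $e=-e_1$ otherwise. Set
\[
\xi:=x-y+4re,\qquad c:=\rho^Q(x,y)+4K_0r.
\]
The sets $\ol Q+k\xi$, for $k\in\Z$, are at mutual distance at least $2$. Let $a\in\Z^d$, and suppose that an environment agrees on $\ol Q+a+k\xi$ with the corresponding translate of $\omega$, for $0\leq k<N$. We call this a \emph{chain} from $y+a$ to $y+a+N\xi$. If $w$ is a $K_0$-Lipschitz $\mu_*$-subsolution in that environment, then $w(x+a+k\xi)-w(y+a+k\xi)\leq\rho^Q(x,y)$. Summing, and using the Lipschitz bound across the gaps, we get
\begin{equation}\label{eq:chain}
w(y+a+N\xi)-w(y+a)\leq Nc.
\end{equation}

\textit{Step 2.} We claim that, for any finite family of bridges and any $\alpha_j\geq0$,
\begin{equation}\label{eq:loop}
\sum_j\alpha_j\xi_j=0\quad\text{implies}\quad\sum_j\alpha_jc_j\geq0.
\end{equation}
It suffices to consider an extreme ray of the cone of such $(\alpha_j)$. After discarding zero terms, we then have $n\geq2$ vectors $\alpha_j\xi_j$, any $n-1$ of which are linearly independent. So the partial sums $v_j:=\sum_{i\leq j}\alpha_i\xi_i$, with $v_0=v_n=0$, are the vertices of a simplex, and each segment $[v_{j-1},v_j]$ is an edge.

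As $d\geq2$, each edge lies in a supporting hyperplane of the simplex. Let $n_j$ be its outward unit normal, and fix $\eta>0$. Every point of
\[
I_j:=[v_{j-1},v_j]+j\eta n_j
\]
is at distance exactly $j\eta$ from the simplex. Hence the segments $I_j$ are at mutual distance at least $\eta$.

For large $S$, lay a chain of $\lfloor\alpha_jS\rfloor$ copies of the $j$th bridge along $SI_j$, starting at the lattice point nearest to $S(v_{j-1}+j\eta n_j)$. This chain stays within a distance of $SI_j$ which is bounded independently of $S$, so different chains are far apart. By Lemma~\ref{lem:support}, one environment in $\Omega_0$ contains all of the chains, and it admits a global $K_0$-Lipschitz $\mu_*$-subsolution $w$. In cyclic order, each chain ends within $2n\eta S+O(1)$ of the start of the next. Adding~\eqref{eq:chain} around the loop gives
\[
\sum_j\lfloor\alpha_jS\rfloor c_j\geq-2n^2K_0\eta S-O(1).
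\]
Divide by $S$, and send $S\to\infty$ and then $\eta\to0$, to obtain~\eqref{eq:loop}.

\textit{Step 3.} Let $\mathcal N(z)$ be the infimum of $\sum_j\alpha_jc_j$ over all finite families of bridges and all $\alpha_j\geq0$ with $\sum_j\alpha_j\xi_j=z$. The vectors $\xi$ positively span $\R^d$, so $\mathcal N<\infty$. By~\eqref{eq:loop}, $\mathcal N(z)+\mathcal N(-z)\geq0$. Thus $\mathcal N$ is finite and sublinear, and it lies above a linear function $p_0\cdot z$. In particular, $p_0\cdot\xi\leq c$ for every bridge. Taking $r=1$ and letting $|x-y|\to\infty$ shows that $|p_0|\leq K_0$. The inequality $p_0\cdot\xi\leq c$ now gives the proposition.
\end{proof}

\section{Global cost estimates}
We now pass from bridges to arbitrary paths, and then use paths to build a subsolution.

\subsection{Arbitrary paths}
Fix an integer $r\geq1$. For $x\in\R^d$ and $y\in\Z^d$, set
\[
c(x,y):=\rho^{B_{2r}(y)}(x,y)-p_0\cdot(x-y).
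\]
A \emph{path} is a sequence $x_0,\dots,x_n\in\Z^d$ with $|x_j-x_{j+1}|<2r$. Its \emph{cost} is $\sum_{j<n}c(x_j,x_{j+1})$.

\begin{lem}\label{lem:paths}
In every $\omega\in\Omega_0$, every path with $n$ steps has cost at least $-Cr\sqrt n$.
\end{lem}
\begin{proof}
Call $\lfloor x_j\cdot e_1/r\rfloor$ the height of $x_j$. It changes by at most $2$ in each step. Suppose that all heights in a subpath $x_i,\dots,x_k$ lie between those of its endpoints, and let $Q$ be the union of the balls $B_{2r}(x_j)$ for $i\leq j\leq k$. Then $Q$ forms a bridge between $x_i$ and $x_k$, with parameter $3r$. By monotonicity, the triangle inequality and Proposition~\ref{prop:bridge}, the cost of the subpath is at least
\[
\rho^Q(x_i,x_k)-p_0\cdot(x_i-x_k)\geq-Cr.
\]

It remains to cut the path into $C\sqrt n$ such subpaths, which we do as in~\cite{HW}. First cut at a point of minimal height. Moving forward from there, cut at the last point of maximal height, then at the last point of minimal height in the remainder, and so on. The height differences across these pieces are nonnegative integers, which strictly decrease from the second piece onward and sum to at most $2n$. So there are at most $C\sqrt n$ pieces. The part before the first cut is handled in the same way, in reverse order.
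\end{proof}

\subsection{A bounded subsolution}
The next theorem replaces~\eqref{eq:structure}. It shows that, after a bounded and local change of unknown, constants are subsolutions at any prescribed level above $\mu_*$.

\begin{thm}\label{thm:gauge}
Let $0<\delta\leq1$ and $\ell:=C\delta^{-4}\log(3/\delta)$. There is a $\Z^d$-stationary, $C$-Lipschitz random function $\psi$ such that $|\psi|\leq\ell$, each $\psi(x)$ is $\cG(B_\ell(x))$-measurable, and
\[
F[p_0\cdot x+\psi]\leq\mu_*+\delta\qquad\text{in $\R^d$, for every $\omega\in\Omega_0$.}
\]
\end{thm}
\begin{proof}
We prove this with $C\delta$ in place of $\delta$ on the right-hand side, which suffices. Let $r:=\lceil4d\delta^{-2}\log(3/\delta)\rceil$. For $x\in\Z^d$, define
\[
\Phi(x):=\inf\sum_{j<n}\big(c(x_j,x_{j+1})+\delta r\big),
\]
where the infimum is over paths of any length $n\geq0$ which start at $x$. By Lemma~\ref{lem:paths}, the sum is at least $\delta rn-Cr\sqrt n$. So $-Cr/\delta\leq\Phi\leq0$, and only paths with $n\leq C\delta^{-2}$ are relevant. In particular, $\Phi(x)$ depends only on the environment within distance $Cr\delta^{-2}$ of $x$. Also,
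\begin{equation}\label{eq:Phi}
\Phi(x)\leq c(x,y)+\delta r+\Phi(y)\qquad\text{when }|x-y|<2r.
\end{equation}

For $z\in\Z^d$, set
\[
w_z(x):=-\delta^{-1}\log\sum_{y\in\Z^d\cap B_r(z)}\exp\big(-\delta(\Phi(y)+c(x,y))\big).
\]
This function is $2K_0$-Lipschitz. By Lemma~\ref{lem:softmin}, $p_0\cdot x+w_z$ is a $(\mu_*+C\delta)$-subsolution in $B_r(z)$. At a lattice point $x\in B_r(z)$, the term $y=x$ gives $w_z(x)\leq\Phi(x)$, while~\eqref{eq:Phi} gives
\[
w_z(x)\geq\Phi(x)-\delta r-C\delta^{-1}\log r\geq\Phi(x)-C\delta r.
\]
Rounding $x$ to the lattice, we find that $|w_z(x)-w_{z'}(x)|\leq C\delta r$ whenever $|x-z|,|x-z'|\leq\frac34r$.

Now patch these functions together by setting
\[
\psi(x):=\max\left\{w_z(x)-C_1\delta r^{-1}|x-z|^2\;\middle|\;z\in\Z^d,\ |x-z|\leq\tfrac34r\right\}.
\]
If $C_1$ is a large enough constant, comparison with the lattice point nearest to $x$ shows that every maximizer satisfies $|x-z|\leq\frac12r$. So, near any point, $\psi$ is the maximum of a fixed finite family of these functions. The quadratic terms have first and second derivatives of size at most $C\delta$. By Lemma~\ref{lem:basic}(i) and (iv), $p_0\cdot x+\psi$ is a $C$-Lipschitz $(\mu_*+C\delta)$-subsolution. Stationarity, locality and the bound on $|\psi|$ follow from the same properties of $\Phi$ and $c$.
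\end{proof}

For the rest of the paper, we replace $H(p,x)$ by $H(p_0+p,x)-\mu_*$ and $g$ by $g-p_0\cdot x$. This changes $\Lambda$ and $L$ by controlled amounts, and leaves $u^\eps-\ol u$ and the deficit unchanged. We may therefore assume that
\[
p_0=0\qquad\text{and}\qquad\mu_*=0.
\]

\section{Random fluctuations in the metric problem}
Fix $\delta\in(0,1]$ and the corresponding $\psi$. We add the values of $\psi$ on $E$ to the generators of $\cG(E)$. After enlarging $\ell$ by a constant factor, the range of dependence is at most $\ell$. Set
\[
h:=\ell/\delta\leq C\delta^{-5}\log(3/\delta).
\]

Choose $K\leq C$, independent of $\delta$, such that $K\geq L+1$ and $u-\psi$ is $K$-Lipschitz for all mollified $L$-Lipschitz data. Let $\cS_\mu$ be the set of $K$-Lipschitz functions $v$ with $F[\psi+v]\leq\mu$ in $\R^d$. In particular, $0\in\cS_\delta$. For nonempty closed $E$, define
\[
m_\mu(x,E):=\sup\{v(x)\mid v\in\cS_\mu,\ v\leq0\text{ on }E\},\qquad m_\mu(x,y):=m_\mu(x,\{y\}).
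\]
The Lipschitz constraint allows any displacement at a price of $K$ per unit length, so it plays the role of the guaranteed first-passage time in~\cite{Coop}. By Lemma~\ref{lem:basic}(iv), we can choose $K_1\geq K$, with $K_1\leq C$, such that
\begin{equation}\label{eq:saturate}
m_\mu(x,y)=K|x-y|\qquad\text{for }\mu\geq K_1.
\end{equation}
In this section and the next, we fix $\mu\in[2\delta,K_1]$ and write $m=m_\mu$.

\begin{lem}\label{lem:metric}
The function $m(x,y)$ is $K$-Lipschitz in each variable and satisfies the triangle inequality. Moreover:
\begin{enumerate}
\item[(i)] $m(\cdot,E)$ belongs to $\cS_\mu$, is nonnegative, and is $\cG(\R^d\setminus E)$-measurable. If $E\subseteq E'$, then $0\leq m(x,E)-m(x,E')\leq K\sup_{E'}\dist(\cdot,E)$.
\item[(ii)] $m(x,y)\geq C^{-1}\delta|x-y|$ and $m(x,E)\geq C^{-1}\delta\dist(x,E)-C$.
\item[(iii)] If $\mu'\geq\mu$ and $v\in\cS_{\mu'}$, then $(1+(\mu'-\mu)/\delta)^{-1}v\in\cS_\mu$.
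\item[(iv)] If $y\in E$, $m(\cdot,y)\geq b$ on $\partial E$ and $m(\cdot,y)\leq b'$ on $E$, then $b\leq m(x,y)-m(x,E)\leq b'$ for $x\notin E$.
\end{enumerate}
\end{lem}
\begin{proof}
In the definition of $m(x,E)$, we may restrict to $v\geq0$ which vanish on $E$. By Lemma~\ref{lem:basic}(iii), for such $v$ the inequality $F[\psi+v]\leq\mu$ only needs to be checked outside $E$. This gives the measurability. The rest of (i) and the first sentence follow from the definition.

For (ii), apply Lemma~\ref{lem:basic}(iv) with $w=\psi$, and with $v$ equal to $C^{-1}\delta$ times either $|\cdot-y|$ or a unit-scale mollification of $\dist(\cdot,E)$. For (iii), take a convex combination of $\psi+v$ and $\psi$, and use $\mu-\delta\geq\delta$.

The upper bound in (iv) holds because $m(\cdot,y)-b'$ is admissible for $m(\cdot,E)$. For the lower bound, consider the function equal to $m(\cdot,y)$ on $E$ and to $\max\{m(\cdot,y),b+m(\cdot,E)\}$ outside $E$. It belongs to $\cS_\mu$ by Lemma~\ref{lem:basic}(iii), and it vanishes at $y$. So it is at most $m(\cdot,y)$.
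\end{proof}

Next, we show that $m(\cdot,y)$ is almost determined by the environment in its sublevel sets. Fix $y$. For a finite union $U$ of closed unit lattice cubes, let $m^U(x)$ be the supremum of $v(x)-v(y)$ over all $K$-Lipschitz $v$ which satisfy $F[\psi+v]\leq\mu$ in the interior of $U$. Then $m^U\geq m(\cdot,y)$, and $m^U$ is $\cG(U)$-measurable.

\begin{lem}\label{lem:local}
If $b\geq0$ and $m^U\geq b$ outside the interior of $U$, then $m(\cdot,y)\geq\min(m^U,b)-C/\delta$.
\end{lem}
\begin{proof}
Let $\beta:=\delta/(K\Lambda)^2$. Define $\phi(s):=s-\beta^{-1}e^{\beta(s-b)}$ for $s\leq b$, and $\phi(s):=b-\beta^{-1}$ for $s\geq b$. Then $\phi\in C^{1,1}$, $0\leq\phi'<1$ and $-\phi''\leq\beta(1-\phi')$. Since $\phi(s)\geq\min(s,b)-\beta^{-1}$ and $\phi(0)\leq0$, it suffices to show that $\phi(m^U)\in\cS_\mu$.

Suppose that $\varphi$ touches $\psi+\phi(m^U)$ from above at $x_0$, and let $\alpha:=\phi'(m^U(x_0))$. For each $\eta>0$, Taylor's theorem shows that
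\[
\varphi+\tfrac12(\beta(1-\alpha)+\eta)K^2|x-x_0|^2
\]
touches $\psi+\alpha m^U$ from above at $x_0$, up to an additive constant. Either $\alpha=0$, or $x_0$ is interior to $U$. In both cases, $\psi+\alpha m^U$ is an $(\alpha\mu+(1-\alpha)\delta)$-subsolution near $x_0$. Sending $\eta\to0$ gives
\[
F[\varphi](x_0)\leq\alpha\mu+(1-\alpha)\delta+(1-\alpha)\beta K^2\Lambda^2=\alpha\mu+2(1-\alpha)\delta\leq\mu.\qedhere
\]
\end{proof}

We can now reveal the environment one sublevel set at a time.

\begin{prop}\label{prop:fluc}
For all $x,y\in\R^d$, $M\geq0$ and $s\geq1$,
\[
\P\left[m(x,y)\leq M\text{ and }|m(x,y)-\E[m(x,y)]|>C\big(s\sqrt{hM}+s^2h\big)\right]\leq2e^{-s^2}.
\]
\end{prop}
\begin{proof}
\textit{Step 1.} Let $b_k:=k\ell$, and let $U_0$ be a lattice cube containing $y$. To construct $U_k$, start from $U=U_{k-1}$. Add to $U$ every new cube containing a point where $m^U<b_k$, and repeat until there is no such cube. Each added cube contains a point where $m(\cdot,y)<b_k$, so the process stops, by Lemma~\ref{lem:metric}(ii). Lemma~\ref{lem:local} gives
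\begin{equation}\label{eq:sublevel}
m(\cdot,y)\leq b_k+C\ \text{ on }U_k,\qquad m(\cdot,y)\geq b_k-C\ell\ \text{ outside the interior of }U_k.
\end{equation}
Each decision depends only on the environment in the current set, so $\{U_k=U\}\in\cG(U)$. Let $\mathcal F_k$ consist of the events whose intersection with $\{U_k=U\}$ lies in $\cG(U)$ for every $U$. This is a filtration, so $Z_k:=\E[m(x,y)\mid\mathcal F_k]$ is a martingale.

\textit{Step 2.} Set $E_k:=U_k+\ol{B_\ell}$. For a deterministic set $E$, let $\Gamma(E):=\E[m(x,E)]$. By~\eqref{eq:sublevel} and Lemma~\ref{lem:metric}(iv),
\begin{equation}\label{eq:split}
|(m(\cdot,y)-b_k)_+-m(\cdot,E_k)|\leq C\ell.
\end{equation}
Summing over the possible values of $U_k$ and using independence, we have $\E[m(x,E_k)\mid\mathcal F_k]=\Gamma(E_k)$. Also, by Lemma~\ref{lem:local}, $\min(m(x,y),b_k)$ is within $C\ell$ of the $\mathcal F_k$-measurable variable $\min(m^{U_k}(x),b_k)$. Therefore
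\begin{equation}\label{eq:Z}
|Z_k-\min(m(x,y),b_k)-\Gamma(E_k)|\leq C\ell.
\end{equation}

\textit{Step 3.} By~\eqref{eq:sublevel} and~\eqref{eq:split}, $m(\cdot,E_k)\leq C\ell$ on $E_{k+1}$. By Lemma~\ref{lem:metric}(ii), $E_{k+1}$ lies within distance $Ch$ of $E_k$, and so $0\leq\Gamma(E_k)-\Gamma(E_{k+1})\leq Ch$. It follows from~\eqref{eq:Z} that
\[
-Ch\leq Z_{k+1}-Z_k\leq C\ell.
\]
A centered random variable in this range has variance at most $C\ell h$. Freedman's inequality~\cite{Freedman} says that, if the increments of a martingale are bounded by $a$ and their conditional variances sum to at most $v$, then $\P[|Z_N-Z_0|>C(s\sqrt v+s^2a)]\leq2e^{-s^2}$. We use it with $N:=\lceil M/\ell\rceil+N_0$, where $N_0$ is a large constant, so that $a=Ch$ and $v=Ch(M+\ell)$.

Since $E_0$ is deterministic,~\eqref{eq:Z} gives $|Z_0-\E[m(x,y)]|\leq C\ell$. If $m(x,y)\leq M$, then $x\in U_N$ by~\eqref{eq:sublevel}. In that case $\Gamma(E_N)=0$, and hence $|Z_N-m(x,y)|\leq C\ell$. The proposition follows.
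\end{proof}

\section{Nonrandom scaling bias}
Let $f(z):=\E[m(z,0)]$. This function is $K$-Lipschitz, and translation invariance gives
\[
|\E[m(x,y)]-f(x-y)|\leq C,\qquad f(z+z')\leq f(z)+f(z')+C.
\]
By Fekete's lemma, the limit $\ol m_\mu(z):=\lim_{R\to\infty}f(Rz)/R$ exists, is positively homogeneous, and satisfies $\ol m_\mu\leq f+C$. We want a bound in the other direction. Write
\[
\chi(z):=\log(2+|z|+h),\qquad e(z):=\sqrt{h|z|\chi(z)}+h\chi(z).
\]
In~\cite{Coop}, such a bound comes from cutting and rearranging an optimal path. A viscous metric problem need not have optimal paths, so we first construct a replacement.

\begin{lem}\label{lem:geodesic}
For every $z$ and every $\omega\in\Omega_0$, there is a continuous path $\gamma\colon[0,1]\to\R^d$ from $z$ to $0$ such that, whenever $0=t_0\leq\dots\leq t_{d+1}=1$,
\[
\sum_{k=1}^{d+1}m(\gamma(t_{k-1}),\gamma(t_k))\leq m(z,0)+Ce(z).
\]
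\end{lem}
\begin{proof}
Write $\chi=\chi(z)$.

\textit{Step 1.} Suppose that $M:=m(x,y)$ satisfies $\chi/\delta\leq M\leq K|z|$. We find a point $x'$ with
\begin{equation}\label{eq:mid}
m(x',y)=\tfrac12M,\qquad m(x,x')\leq\tfrac12M+C\sqrt{M\chi/\delta}.
\end{equation}
Let $E:=\{m(\cdot,y)\leq\frac12M\}$. By Lemma~\ref{lem:metric}(iv), $m(x,E)=\frac12M$. By Lemma~\ref{lem:metric}(ii), $\partial E$ has a $1$-net $Y\subseteq\partial E$ with $\log|Y|\leq C\chi$. The function
\[
v:=-\beta^{-1}\log\sum_{x'\in Y}e^{-\beta m(\cdot,x')}
\]
belongs to $\cS_{\mu+C\beta}$ by Lemma~\ref{lem:softmin}, and $v\leq K$ on $\partial E$. By Lemma~\ref{lem:basic}(iii), the function equal to $(v-K)_+$ outside $E$ and to $0$ on $E$ also belongs to $\cS_{\mu+C\beta}$. Lemma~\ref{lem:metric}(iii) then gives
\[
\min_{x'\in Y}m(x,x')\leq v(x)+C\chi/\beta\leq(1+C\beta/\delta)\tfrac12M+K+C\chi/\beta.
\]
Choose $\beta=\sqrt{\delta\chi/M}$ to obtain~\eqref{eq:mid}.

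\textit{Step 2.} Starting from the pair $(z,0)$, split each pair $(x,y)$ with $m(x,y)\geq C_2\chi/\delta$ into $(x,x')$ and $(x',y)$. If the constant $C_2$ is large, then each child has at most $\frac34$ of the value of its parent. So we obtain a finite binary tree. Let $\gamma$ be the polygonal path through its leaves, in order. By Lemma~\ref{lem:metric}(ii), each segment of $\gamma$ has length at most $C\chi/\delta^2$.

Given $t_1,\dots,t_d$, choose for each a leaf whose segment contains $\gamma(t_k)$, and perform only the splittings above these $d$ leaves. Along each branch, the errors in~\eqref{eq:mid} are dominated by a geometric series. We thus obtain a sequence of points from $z$ to $0$, including the endpoints of the chosen leaves, whose successive values of $m$ sum to at most $m(z,0)+C\sqrt{|z|\chi/\delta}$. Inserting the points $\gamma(t_k)$ adds at most $C\chi/\delta^2$. Deleting all other intermediate points does not increase the sum. Since $\delta^{-2}\leq h$, the lemma follows.
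\end{proof}

We also need the following form of the Hobby--Rice theorem~\cite{HR}; see~\cite{Coop} for a short proof.

\begin{thm}[Hobby--Rice]\label{thm:HR}
For each continuous $\gamma\colon[0,1]\to\R^d$, there are times $0=t_0\leq\dots\leq t_{d+1}=1$ and signs $s_k\in\{\pm1\}$ such that $\sum_{k=1}^{d+1}s_k(\gamma(t_k)-\gamma(t_{k-1}))=0$.
\end{thm}

\begin{prop}\label{prop:bias}
For all $z\in\R^d$, we have $|f(z)-\ol m_\mu(z)|\leq Ce(z)$.
\end{prop}
\begin{proof}
Let $M$ be $K|z|$ plus the error term in Lemma~\ref{lem:geodesic}, so that $M\leq C(|z|+h\chi(z))$. Apply Proposition~\ref{prop:fluc}, with $s=C\sqrt{\chi(z)}$, to all pairs of lattice points in $B_{CM/\delta}$. By the union bound and the Lipschitz bound on $m$, there is an environment in which
\begin{equation}\label{eq:typical}
|m(x,y)-f(x-y)|\leq Ce(z)\qquad\text{for all $x,y\in B_{CM/\delta}$ with $m(x,y)\leq M$.}
\end{equation}

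In this environment, apply Theorem~\ref{thm:HR} to the path from Lemma~\ref{lem:geodesic}, and set $z_k:=\gamma(t_{k-1})-\gamma(t_k)$. The $z_k$ of either sign sum to $\frac12z$. We have $m(\gamma(t_{k-1}),\gamma(t_k))\leq M$ and $m(\gamma(t_k),0)\leq M$, so~\eqref{eq:typical} applies to every piece. Hence
\[
2f(\tfrac12z)\leq\sum_kf(z_k)+C\leq\sum_km(\gamma(t_{k-1}),\gamma(t_k))+Ce(z)\leq m(z,0)+Ce(z)\leq f(z)+Ce(z).
\]
This is a deterministic inequality, valid for every $z$. Iterating it gives
\[
f(z)\leq2^{-n}f(2^nz)+C\sum_{k=1}^n2^{-k}e(2^kz)\leq2^{-n}f(2^nz)+Ce(z),
\]
and we let $n\to\infty$.
\end{proof}

\section{Homogenization}\label{sec:homog}
We now return to the Cauchy problem. Since $u^\eps(t,x)=\eps u(\eps^{-1}t,\eps^{-1}x)$, where $u$ has the $L$-Lipschitz initial data $\eps^{-1}g(\eps\,\cdot)$, it suffices to prove Theorem~\ref{thm:main} for $\eps=1$. We say that $\delta$ is \emph{admissible} for $T$ if it is a power of $2$ in $[T^{-1/7},1]$, and we set
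\[
\nu:=2\delta,\qquad\Delta:=\delta^{-5/2}T^{1/2}\log^{3/2}T.
\]
Note that $\sqrt{hT}\log T+h\log^2T\leq C\Delta$ for admissible $\delta$ and $T\geq4$. In particular, $|\psi|\leq C\Delta$.

\subsection{The cost of travel in a prescribed time}
First, we combine the estimates of the last two sections.

\begin{lem}\label{lem:T0}
There is a random variable $T_0\geq4$, with $\E[\exp(C^{-1}\log^2T_0)]\leq C$, such that
\[
|m_\mu(x,y)-\ol m_\mu(x-y)|\leq C\Delta
\]
for all $T\geq T_0$, all admissible $\delta$, all $\mu\in[\nu,K_1]$ and all $x,y\in B_{3K_1T}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:metric}(iii), both terms are $CT/\delta$-Lipschitz in $\mu$. So it suffices to consider $T$ a power of $2$, lattice points $x,y$, and $\mu$ in a grid of spacing $T^{-2}$. Apply Proposition~\ref{prop:fluc} with $M=6KK_1T$ and $s=\log T$, together with Proposition~\ref{prop:bias}. The probability that the estimate fails at scale $T$ is at most $CT^Ce^{-\log^2T}$. Let $T_0$ be the first power of $2$, at least $4$, from which on it always holds.
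\end{proof}

For the rest of this subsection and in Proposition~\ref{prop:solutions}, let $T\geq T_0$ and let $\delta$ be admissible. Define
\[
\cM(t,x,y):=\max_{\nu\leq\mu\leq K_1}(m_\mu(x,y)-\mu t),\qquad\ol\cM(t,z):=\max_{\nu\leq\mu\leq K_1}(\ol m_\mu(z)-\mu t).
\]
Both are convex in $t$, and $\ol\cM$ is positively homogeneous in $(t,z)$. By Lemma~\ref{lem:T0},
\begin{equation}\label{eq:M}
|\cM(t,x,y)-\ol\cM(t,x-y)|\leq C\Delta\qquad\text{for }x,y\in B_{3K_1T}.
\end{equation}

Let $\mathcal P$ be the set of functions $v$ on $[0,\infty)\times\R^d$ which are $K$-Lipschitz in $x$, $K_1$-Lipschitz in $t$, and satisfy $\partial_tv+F[\psi+v]\leq0$. It contains $u-\psi$, $\cM(\cdot,\cdot,y)$ and $-\delta t$. Define
\[
\theta(t,x,y):=\sup_{v\in\mathcal P}\big(v(t,x)-v(0,y)\big),
\]
so that $\theta(\cdot,\cdot,y)\in\mathcal P$. For any function $J$ of time, write
\[
\cW_\nu J(t):=\min_{0\leq s\leq t}\big(J(s)-\nu(t-s)\big).
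\]
This adds the option of waiting, at a reward of $\nu$ per unit time. Since $\mathcal P$ is invariant under forward time shifts,
\begin{equation}\label{eq:subadd}
\cW_\nu\theta(s+t,x,y)\leq\cW_\nu\theta(s,x,x')+\cW_\nu\theta(t,x',y).
\end{equation}
Also, $\cW_\nu\theta\geq\cM$, because $\theta\geq\cM$ and $\cM+\nu t$ is nonincreasing. We prove an approximate converse.

\begin{lem}\label{lem:time}
For $t\leq T$ and $x,y\in B_{3K_1T}$, we have $\cW_\nu\theta(t,x,y)\leq\ol\cM(t,x-y)+C\Delta\log T$.
\end{lem}
\begin{proof}
\textit{Step 1.} Let $\beta:=T^{-1/2}$ and $\mu\in[\nu,K_1]$. We claim that
\begin{equation}\label{eq:dual}
n:=\inf_{s\geq0}\big(\theta(s,x,y)+\mu s\big)\leq m_{\mu+C\beta}(x,y)+C\Delta.
\end{equation}
Since $\theta(s,\cdot,y)+\mu s\geq\delta s$, the function
\[
V(\tau,\cdot):=-\beta^{-1}\log\int_0^\infty\exp\big(-\beta(\theta(\tau+s,\cdot,y)+\mu(\tau+s))\big)\;\mathrm ds
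\]
is finite. By Lemma~\ref{lem:softmin}, $\psi+V$ is a $(\mu+C\beta)$-subsolution. Changing variables shows that $V$ is nondecreasing in $\tau$. So Lemma~\ref{lem:basic}(v) gives $V(\tau,\cdot)\in\cS_{\mu+C\beta}$ for $\tau>0$. Letting $\tau\to0$, we obtain
\[
V(0,x)-V(0,y)\leq m_{\mu+C\beta}(x,y).
\]
From $\theta(s,y,y)+\mu s\leq2K_1s$, we get $V(0,y)\leq C/\beta$. From $\theta(s,x,y)+\mu s\geq\max(n,\delta s)$ and $0\leq n\leq K|x-y|$, we get
\[
V(0,x)\geq n-\beta^{-1}\log\frac{n+\beta^{-1}}\delta\geq n-C\Delta.
\]
This proves~\eqref{eq:dual}.

\textit{Step 2.} Let $J:=\cW_\nu\theta(\cdot,x,y)$, and let $\check J$ be its convex envelope on $[0,\infty)$. We claim that
\begin{equation}\label{eq:envelope}
\check J(t)\leq\cM(t,x,y)+C\Delta\qquad\text{for }0\leq t\leq T.
\end{equation}
For $t=0$, this follows from~\eqref{eq:saturate}. For $t>0$, note that $J(0)-K_1s\leq\check J(s)\leq J(0)-\nu s$ for all $s$. So $\check J$ has a subgradient $-\mu$ at $t$ with $\mu\in[\nu,K_1]$, and
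\[
\check J(t)+\mu t\leq\inf_s(J(s)+\mu s)\leq m_{\mu+C\beta}(x,y)+C\Delta.
\]
Using~\eqref{eq:saturate} if $\mu+C\beta>K_1$, we have $m_{\mu+C\beta}(x,y)-\mu t\leq\cM(t,x,y)+C\beta t$. This gives~\eqref{eq:envelope}.

\textit{Step 3.} Let $z:=x-y$, and let $x'$ be the midpoint of $x$ and $y$. Now write $J:=\cW_\nu\theta(\cdot,x,x')$ and $\cM:=\cM(\cdot,x,x')$. By~\eqref{eq:envelope} for this pair, there are $s_1,s_2\geq0$ and $\alpha\in[\frac12,1]$ with
\[
\alpha s_1+(1-\alpha)s_2=\tfrac12t,\qquad\alpha J(s_1)+(1-\alpha)J(s_2)\leq\cM(\tfrac12t)+C\Delta.
\]
Then $t-s_1=(2\alpha-1)s_1+2(1-\alpha)s_2$ is a convex combination of $s_1$ and $s_2$. In particular, $s_1\leq t$. Since $\cM$ is convex and $\cM\leq J$,
\[
J(s_1)+\cM(t-s_1)\leq2\alpha J(s_1)+2(1-\alpha)J(s_2)\leq2\cM(\tfrac12t)+C\Delta.
\]
By~\eqref{eq:M} and homogeneity, $J(s_1)+\ol\cM(t-s_1,\frac12z)\leq\ol\cM(t,z)+C\Delta$. Combining this with~\eqref{eq:subadd} yields
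\[
\cW_\nu\theta(t,x,y)-\ol\cM(t,z)\leq\cW_\nu\theta(t-s_1,x',y)-\ol\cM(t-s_1,\tfrac12z)+C\Delta.
\]
Repeat with the pair $(x',y)$. After at most $C\log T$ steps, the two points are within distance $1$. For such a pair and any time $s$, we have $\cW_\nu\theta\leq K-\nu s$ and $\ol\cM\geq-\nu s$, which completes the proof.
\end{proof}

\subsection{Solutions of the Hamilton--Jacobi equation}
The next proposition is the common source of all parts of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:solutions}
For every $L$-Lipschitz $g$ and all $t,|x|\leq T$,
\[
|\cW_\nu u(t,x)-\cW_\nu\ol u(t,x)|\leq C\delta^{-5/2}T^{1/2}\log^{5/2}T.
\]
\end{prop}
\begin{proof}
Let $\hat u(t,x):=\min_y\big(g(y)+\ol\cM(t,x-y)\big)$. We first prove the estimate with $\hat u$ in place of $\cW_\nu\ol u$. For this, we may assume that $g$ is mollified.

Since $\ol\cM(t,z)\geq K|z|-K_1t$ and $\ol\cM(t,0)\leq0$, we have $\hat u(t,x)\leq g(x)$, and the minimizer $y$ satisfies $|x-y|\leq K_1T$. As $u-\psi\in\mathcal P$, Lemma~\ref{lem:time} gives
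\[
\cW_\nu u(t,x)\leq g(y)+\cW_\nu\theta(t,x,y)+C\Delta\leq\hat u(t,x)+C\Delta\log T.
\]

For the lower bound, let $\beta:=T^{-1/2}$ and
\[
V(t,x):=-\beta^{-1}\log\int_{\R^d}\exp\big(-\beta(g(y)+\cM(t,x,y))\big)\;\mathrm dy.
\]
By Lemma~\ref{lem:softmin}, $\psi+V-C\beta t$ is a $0$-subsolution. Since $g(y)+\cM(0,x,y)\leq g(x)+2K|x-y|$, we have $V(0,\cdot)\leq g+C/\beta$. By comparison, $u\geq V-C\Delta$ for $t\leq T$.

Now let $t,|x|\leq T$. If $|x-y|<2K_1T$, then $g(y)+\cM(t,x,y)\geq\hat u(t,x)-C\Delta$ by~\eqref{eq:M}. Otherwise,
\[
g(y)+\cM(t,x,y)\geq g(x)+|x-y|-K_1T\geq\hat u(t,x)+\tfrac12|x-y|.
\]
Integrating, we get $V(t,x)\geq\hat u(t,x)-C\Delta-C\beta^{-1}\log T$. Hence $u\geq\hat u-C\Delta$. Because $\hat u+\nu t$ is nonincreasing, it follows that $\cW_\nu u\geq\hat u-C\Delta$.

It remains to identify $\hat u$. Fix $\delta$ and $g$, and apply the estimate just proved to $\eps^{-1}g(\eps\,\cdot)$. The formula for $\hat u$ commutes with this scaling, so $\cW_\nu u^\eps\to\hat u$ almost surely as $\eps\to0$. By (K2), $\hat u=\cW_\nu\ol u$.
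\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\eps=1$ and $\mu_*=0$, and that we may assume $u$ is $C$-Lipschitz. We always have the trivial bound $|u-g|+|\ol u-g|\leq CT$.

(a) Let $\delta$ be the smallest power of $2$ which is at least $T^{-1/7}\log T$. If $\delta>1$, use the trivial bound. Otherwise, $\delta$ is admissible. Since $\ol H\geq0$, the function $\ol u$ is nonincreasing in time, so $\cW_0\ol u=\ol u$. Replacing $\cW_\nu$ by $\cW_0$ changes any function by at most $2\delta T$. Proposition~\ref{prop:solutions} therefore gives
\[
|\cW_0u-\ol u|\leq C\delta T+C\delta^{-5/2}T^{1/2}\log^{5/2}T\leq CT^{6/7}\log T.
\]

(b) The lower bound follows from (a), since $u\geq\cW_0u$. For the upper bound, let $s<t$ and $\mu<\lambda(B_R(x))$. By Lemma~\ref{lem:basic}(v) and the definition of $\lambda$, there is $y\in B_R(x)$ with $u(t,y)+\mu t<u(s,y)+\mu s$. By the Lipschitz bound,
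\[
u(t,x)\leq u(s,x)-\lambda(B_R(x))(t-s)+CR.
\]
If $\cD_R(x)<1$, this gives $u(t,x)\leq\cW_0u(t,x)+T\cD_R(x)+CR$, and we apply (a). If $\cD_R(x)=1$, use the trivial bound.

(c) Choose a power of $2$ in $(\frac18\delta,\frac14\delta]$. If it is not admissible, then the trivial bound suffices. Otherwise, apply Proposition~\ref{prop:solutions} with this value, so that $\nu\leq\frac12\delta$, and let $\mathcal E'$ denote the error. The hypothesis implies that $\cW_\nu\ol u(s,x)\geq\ol u(t,x)+\delta(t-s)$ for all $s\leq t$. Hence
\[
u(s,x)\geq\ol u(t,x)+\delta(t-s)-\mathcal E'\qquad\text{for all }s\leq t.
\]
The case $s=t$ is the lower bound. On the other hand, $\cW_\nu u(t,x)\leq\ol u(t,x)+\mathcal E'$, so some $s\leq t$ satisfies
\[
u(s,x)\leq\ol u(t,x)+\tfrac12\delta(t-s)+\mathcal E'.
\]
For this $s$, the two inequalities give $t-s\leq4\mathcal E'/\delta$. The Lipschitz bound in time now yields $u(t,x)\leq\ol u(t,x)+C\mathcal E'/\delta$.
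\end{proof}

\subsection{The flat spot}
We first show that the deficit bounds the error from below.

\begin{lem}\label{lem:deficit}
There are constants $K_2,C>0$ such that, if $g(x)=2K_2|x|$, then
\[
u(T,0)-\ol u(T,0)\geq T\cD_{CT}(0)-C\qquad\text{for all }T\geq1.
\]
\end{lem}
\begin{proof}
Let $R\geq4$, let $\max(\lambda(B_R),-1)<\mu\leq1$, and let $w$ be a $\mu$-subsolution in $B_R$. Normalize it so that $\max_{\ol{B_1}}w=w(y)=0$, with $y\in\ol{B_1}$. Set $a:=1/(q-1)$ and
\[
\varphi(x):=K_2\big(|x|+(R-|x|)^{-a}\big),\qquad P:=1+a(R-|x|)^{-a-1}.
\]
For $1<|x|<R$, we have $|D\varphi|=K_2P$. Since $(a+1)q\geq a+2$, we also have $|D^2\varphi|\leq CK_2P^q$. So
\[
F[\varphi]\geq(\Lambda^{-1}K_2^q-CK_2)P^q-\Lambda>1
\]
there, if $K_2$ is a large enough constant. The maximum of $w-\varphi$ is therefore attained in $\ol{B_1}$, and hence $w\leq K_2(|x|+1)$ in $B_{R-1}$.

The function $W_1:=w-K_2-\mu t$ is a $0$-subsolution for $x\in B_R$. The function $W_2:=g-Ct$ is a $0$-subsolution everywhere, because $g$ is convex. If $R$ is a large enough constant multiple of $T$, then $W_1<W_2$ for $t\leq T$ and $R-2\leq|x|\leq R-1$. So the function equal to $\max(W_1,W_2)$ in $B_{R-1}$ and to $W_2$ elsewhere is a $0$-subsolution up to time $T$, with initial data at most $g$. By comparison, $u(T,y)\geq-K_2-\mu T$, and hence $u(T,0)\geq-\mu T-C$. Finally, $\ol u(T,0)\leq g(0)=0$. Let $\mu$ decrease to $-\cD_R(0)$.
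\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Assume (i), and apply it with $T=1$ to the cone in Lemma~\ref{lem:deficit}, which is invariant under our scaling. We get $\cD_{C/\eps}(0)=O(\eps^\alpha+\eps)$ almost surely. This implies (ii) for any $\kappa<\min(\alpha,1)$.

Assume (ii), and let $R$ be a large integer. Each ball $B_{R^2}(z)$ with $z\in\Z^d$ contains at least $C^{-1}R$ balls of radius $R$, centered at lattice points and at mutual distance at least $1$. Since $\lambda(U)$ increases with $U$, independence gives
\[
\P[\cD_{R^2}(z)>R^{-\kappa}]\leq2^{-R/C}.
\]
By the union bound and the Borel--Cantelli lemma, almost surely $\cD_{2R^2}(x)\leq R^{-\kappa}$ for all $|x|\leq R^4$, once $R$ is large. Apply Theorem~\ref{thm:main}(b) with radius $2R^2$, where $R=\lceil(T/\eps)^{1/4}\rceil$. This gives (i) for any $\alpha<\min(\frac17,\frac\kappa4)$.
\end{proof}

We end with a class of Hamiltonians, containing the one in~\cite[Theorem~3]{AC}, for which the deficit is not needed. It is stated for the original, unnormalized $H$.

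\begin{cor}\label{cor:positive}
If $H(p,x)\geq H(0,x)=0$ for all $p$ and $x$, then, in the setting of Theorem~\ref{thm:main},
\[
|u^\eps(t,x)-\ol u(t,x)|\leq CT^{6/7}\eps^{1/7}\log(\eps^{-1}T).
\]
\end{cor}
\begin{proof}
Constants are solutions and affine functions are supersolutions, so $\mu_*=0$. Take $\eps=1$. For each $(s,x_0)$, the function
\[
u(s,x_0)+C\big(1+|x-x_0|^2+2\Lambda^2(t-s)\big)^{1/2}
\]
is a supersolution for $t>s$, and lies above $u$ at time $s$ if $C$ is large. So $0\leq u-\cW_0u\leq C\sqrt T$ for $t\leq T$, and we apply Theorem~\ref{thm:main}(a).
\end{proof}

\end{document}
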